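# Rate-optimal oracle inequalities for point processes and a dimension-free Gram bound for Hawkes networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the oracle inequality of Hansen, Reynaud-Bouret and Rivoirard. For an arbitrary counting process, a data-driven convex penalty gives leading constant 1 and replaces log p by log(ep/s). Here p is the dictionary size and s the sparsity. For Hawkes networks of any size, inhibition included, we prove the required Gram condition as soon as the observation time satisfies T ≳ s log(ep/s). This gives the rate s log(ep/s)/T, for which we prove a matching minimax lower bound.

## 1. Previous results and what is new

Hansen, Reynaud-Bouret and Rivoirard [HRR] estimate the intensity λ of a counting process on (0,T] by a weighted Lasso over p predictable features $\psi_\varphi$. Their main result (Theorem 2) is

$$\|\hat\lambda-\lambda\|_T^2\le C\inf_a\Big\{\Big\|\sum_\varphi a_\varphi\psi_\varphi-\lambda\Big\|_T^2+c^{-1}\sum_{a_\varphi\ne0}d_\varphi^2\Big\}.\tag{1}$$

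The squared weight $d_\varphi^2$ is at least an empirical variance times log p. The inequality requires two auxiliary events: deterministic bounds on the features, and $G\succeq cI$ for the Gram matrix G.

For Hawkes processes, [HRR] verify these events only for a fixed number M of neurons and nonnegative kernels. They also need $K=o(\sqrt T/\log^3T)$ histogram or Fourier functions per kernel, and fewer for wavelets. They leave inhibition open.

The strongest related results I know are the following.

* Gaïffas and Guilloux [GG] and Bacry et al. [BBGM] obtain leading constant 1 with fully observable weights. They assume a restricted eigenvalue condition and keep the factor log p.
* Cai, Zhang and Guan [CZG] verify a restricted eigenvalue condition for large networks with inhibition and bounded intensities. They use entrywise concentration at rate $T^{-2/5}$, with failure probability of order $M^2Te^{-cT^{1/5}}$. Baars, Laeven and Mandjes [BLM] treat unbounded linear graphon models with the same exponents. Ost and Reynaud-Bouret [OR] treat discrete time.
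* Rousseau, Rivoirard and Sulem [RRS] estimate the kernels of large linear networks when $\log M=o(\sqrt T)$. Their rates are exponential in the in-degree, and they ask whether this dependence is sharp.
* Linkerhägner et al. [Li] show that $T\asymp\log M$ is necessary and sufficient for support recovery. They assume fixed in-degree, weak excitation and a known exponential kernel.
* The Slope estimator [Bo] attains the factor log(ep/s) in regression [BLT] and for Ornstein–Uhlenbeck processes [DS].

To my knowledge, the following are new.

1. An observable calibration of Slope for every counting process (Theorem 1).
2. A Gram bound for nonlinear Hawkes processes that is linear in the sparsity, with constants independent of M and of the dictionary (Theorem 2).
3. The rate s log(ep/s)/T with no assumption on the Gram matrix, and a matching lower bound (Theorems 3 and 4).
4. For a fixed network, the event $G\succeq cI$ of [HRR] for every orthonormal dictionary, inhibition included (Theorem 5).

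## 2. Results

### 2.1 General counting processes

Let N be a multivariate counting process without simultaneous jumps, with intensity λ and compensator Λ. Write

$$H\bullet N=\sum_m\int_0^TH^m_t\,dN^m_t,\qquad \|H\|_T^2=\sum_m\int_0^T(H^m_t)^2dt.$$

Assume $\|\lambda\|_T<\infty$ a.s. The features $\psi_\varphi$, $\varphi\in\Phi$, $|\Phi|=p$, are predictable with a.s. bounded paths. We allow one extra unpenalized feature $\psi_0$ with $\|\psi_0\|_T>0$. If it is absent, drop every term involving it. Put

$$\psi(\mu,a)=\mu\psi_0+\sum_\varphi a_\varphi\psi_\varphi,\qquad V_\varphi=\psi_\varphi^2\bullet N,\qquad B_\varphi=\sup_{m,\,t\le T}|\psi^m_{\varphi}(t)|.$$

Fix $\theta_0,\varepsilon>0$ and let $\theta_k=\theta_0(1+\varepsilon)^k$ for $k\in\mathbb Z$. Define the observable quantity

$$d_\varphi(x)=\inf_{k:\ \theta_kB_\varphi<1}\Big\{\frac{x+\log(3(|k|+2)^2)}{\theta_k}+\frac{\theta_kV_\varphi}{2(1-\theta_kB_\varphi)}\Big\}.$$

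Let $\iota(\theta)=\log3+2\log\big(3+|\log(\theta/\theta_0)|/\log(1+\varepsilon)\big)$. Rounding θ down to the grid shows that, whenever $\theta B_\varphi<1$,

$$d_\varphi(x)\le(1+\varepsilon)\frac{x+\iota(\theta)}\theta+\frac{\theta V_\varphi}{2(1-\theta B_\varphi)}.\tag{2}$$

Optimizing in θ gives $\sqrt{2V_\varphi x}+B_\varphi x$, up to the factor $1+\varepsilon$ and an iterated logarithm added to x.

For $\delta\in(0,1/2]$ set

$$x_j=\log\frac{2p}{j\delta},\qquad\bar\psi_\varphi=\frac{\langle\psi_\varphi,\psi_0\rangle_T}{\|\psi_0\|_T^2},\qquad \bar d_\varphi(x)=d_\varphi(x)+|\bar\psi_\varphi|\,d_0(x_p).$$

Choose $\gamma\ge1$ and possibly random weights $w_1\ge\dots\ge w_p\ge0$ and $r_\varphi\ge0$ such that

$$w_j+r_\varphi\ge\bar d_\varphi(x_j)\quad\text{for all }j,\varphi.\tag{3}$$

Let $|a|_{(1)}\ge|a|_{(2)}\ge\cdots$ be the sorted absolute coordinates of a, and put

$$\mathrm{pen}(a)=\sum_jw_j|a|_{(j)}+\sum_\varphi r_\varphi|a_\varphi|.$$

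The estimator is $\hat\lambda=\psi(\hat\mu,\hat a)$, where $(\hat\mu,\hat a)$ minimizes the convex criterion

$$\|\psi(\mu,a)\|_T^2-2\,\psi(\mu,a)\bullet N+2\gamma\,\mathrm{pen}(a).\tag{4}$$

For a with support S, let $W(a)=(\sum_{j\le|S|}w_j^2)^{1/2}+(\sum_{\varphi\in S}r_\varphi^2)^{1/2}$. Let $w_*=w_p+\min_\varphi r_\varphi$.

**Theorem 1.** With probability at least $1-\delta$, a minimizer exists and the following holds. Suppose that $c>0$ and $\tau\ge0$ satisfy

$$\|\psi(\mu,b)\|_T\ge\sqrt c\,(|b|_2-\tau|b|_1)\quad\text{for all }\mu,b.\tag{5}$$

Take any $(\mu,a)$ and any positive $W\ge W(a)$ with $4\gamma\tau W\le(\gamma-1)w_*$. Put

$$A=\|\psi(\mu,a)-\lambda\|_T,\qquad\Delta=\frac{d_0(x_p)}{\|\psi_0\|_T}+\frac{2\gamma W}{\sqrt c}.$$

Then

$$\|\hat\lambda-\lambda\|_T^2\le A^2+\Delta^2,\qquad|\hat a-a|_2\le\frac{A+2\Delta}{\sqrt c}+\frac{A^2+\Delta^2}{4\gamma W}.$$

In the setting of (1), take $\tau=0$, $\gamma=1$ and no $\psi_0$.

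* The choice $w=0$, $r_\varphi=d_\varphi(x_1)$ gives the bound $A^2+4c^{-1}\sum_{S}d_\varphi(x_1)^2$, with no deterministic bounds on the features. This case is comparable to [GG, BBGM].
* The choice $r=0$, $w_j=\max_\varphi d_\varphi(x_j)$ gives $A^2+4c^{-1}\sum_{j\le s}w_j^2$, where $s=|S|$. The logarithm improves because

$$\sum_{j\le s}x_j\le s\log\frac{2ep}{s\delta}.\tag{6}$$

### 2.2 Hawkes networks

We observe M neurons on $(-1,T]$, where $T\ge3$ is an integer. The intensities are

$$\lambda^m_t=F_m\Big(\sum_{\ell=1}^M\int h_{m\ell}(t-u)\,dN^\ell_u\Big).$$

Each link $F_m\ge0$ is 1-Lipschitz. The kernels are bounded, may change sign, and vanish outside (0,1]. The model of [HRR] is $F_m(x)=(\nu_m+x)_+$. We call it *linear* if also $h\ge0$.

Define the M×M matrices

$$\Gamma_\beta=\int_0^1e^{-\beta t}|h(t)|\,dt,\qquad R_\beta=\sum_{n\ge0}\Gamma_\beta^n,$$

with absolute values taken entrywise. For $L\ge2$, consider two conditions.

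**(A)** $F_m(0)\le L$ for all m. For some $\beta\in[0,L]$, the row sums and the operator norm of $R_\beta$ are at most L. Unless the model is linear, also $\|\Gamma_\beta\|_{\rm op}\le1/3$.

**(S)** N is stationary with finite mean intensity, the row sums of $R_0$ are at most L, and $P(N^m((0,1])\ge1)\ge1/L$ for all m.

The matrix requirements in (A) hold with $\beta=L$ whenever $(\|h_{m\ell}\|_\infty)$ has row and column sums at most L/3. Thus interactions need not be weak. The hypotheses of [RRS] imply (A) with $\beta=0$, and (S), with L independent of M and of the in-degree. Some firing condition is necessary, since a silent neuron has zero features.

For $g=(g_\ell)\in L^2(0,1]^M$, put

$$X_t(g)=\sum_\ell\int g_\ell(t-u)\,dN_u^\ell,\qquad\|g\|^2=\sum_\ell\|g_\ell\|_2^2.$$

Let $\Upsilon_1,\dots,\Upsilon_K$ have unit norm in $L^2(0,1]$. Set

$$p=MK,\qquad g_a=\Big(\sum_ia_{\ell i}\Upsilon_i\Big)_{\ell},\qquad \omega=\sqrt{T\log(e+p/T)},\qquad n_j^\ell=N^\ell((j-1,j]).$$

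For $D\ge1$, let $\Omega_D$ be the observable event that every neuron ℓ satisfies:

(i) $n_j^\ell\ge1$ for at least T/D indices $j\in\{2,\dots,T-1\}$;

(ii) after deleting at most $D\omega$ of its points, $\sum_{j=0}^T(n_j^\ell)^2\le DT$.

**Theorem 2.** Consider the inequality

$$\|\mu+X(g_a)\|_T\ge\kappa\sqrt T\Big(\|g_a\|-C\frac\omega T|a|_1\Big)\quad\text{for all }\mu\in\mathbb R,\ a\in\mathbb R^p.\tag{7}$$

(a) Under (A), for any initial configuration, the probability that $\Omega_D$ holds and (7) fails is at most $2e^{-\sqrt T}$. Here $\kappa,C>0$ depend only on L and D.

(b) Under (A) and (S), (7) holds with probability at least $1-4e^{-\sqrt T}$. Here $\kappa,C>0$ depend only on L.

Part (a) needs neither stationarity nor stability. For an orthonormal dictionary, (7) gives $\|\mu+X(g_a)\|_T^2\ge\kappa^2T|a|_2^2/4$ on the cone $|a|_1\le4\sqrt s\,|a|_2$, as soon as $s\log(e+p/T)\le cT$.

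Now let the $\Upsilon_i$ be orthonormal, and put $U=\max_i\|\Upsilon_i\|_\infty$. Fix a neuron m. Apply (4) to $N^m$, in the filtration of the whole network, with

$$\psi_0=1,\qquad\psi_{\ell i}(t)=\int\Upsilon_i(t-u)\,dN^\ell_u,\qquad\theta_0=T^{-1/2},\quad\varepsilon=1,\quad\gamma=2.$$

We use two sets of weights, neither of which depends on L or s.

* *Slope:* $w_j=\omega+\max_\varphi\bar d_\varphi(x_j)$ and $r=0$.
* *Lasso:* $w=0$ and $r_\varphi=\omega+\bar d_\varphi(x_1)$.

**Theorem 3.** Assume (A), (S) and $\min(U,\sum_\ell\|h_{m\ell}\|_\infty)\le L$. With $A=\|\mu+X(g_a)-\lambda^m\|_T$, consider the bounds

$$\frac{\|\hat\lambda-\lambda^m\|_T^2}T\le\frac{A^2}T+C\frac{sx}T,\qquad|\hat a-a|_2\le C\Big(1+\frac{A^2}{sx}\Big)\sqrt{\frac{sx}T}.\tag{8}$$

There are $c,C>0$, depending only on L, such that each of the following holds with probability at least $1-2\delta-4e^{-\sqrt T}$.

(a) Suppose $U^2\log^3(pT/\delta)\le T$. Then Slope satisfies (8) with $x=\log(ep/(s\delta))$, simultaneously for all $1\le s\le p$ with $sx\le cT$, all μ and all s-sparse a.

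(b) Suppose $U^2\log^2(T/\delta)\log(pT/\delta)\le T$. Let $x=\log(ep/\delta)$, and fix a set S of $s\ge1$ features with $sx\le cT$. Then the Lasso satisfies (8) for all μ and all a supported in S.

**Corollary.** Assume a linear model satisfying (S) and (A) with $\beta=0$. Use the cosine basis with $K=T$, under the first condition of Theorem 3(b). Suppose that at most $s_0$ of the kernels $h_{m\ell}$ are nonzero, where $1\le s_0\le M$. Suppose also that, for some $\alpha>0$, each satisfies $\sum_{i>n}\langle h_{m\ell},\Upsilon_i\rangle^2\le n^{-2\alpha}$ for all $n\ge1$. Put

$$\epsilon_T=s_0\Big(\frac{\log(eMT/\delta)}T\Big)^{2\alpha/(2\alpha+1)}.$$

If $\epsilon_T\le c$, the Lasso satisfies $\|g_{\hat a}-(h_{m\ell})_\ell\|^2\le C\delta^{-2}\epsilon_T$ with probability at least $1-3\delta-4e^{-\sqrt T}$.

So the exponential dependence on the in-degree in [RRS] is not intrinsic to the estimation problem.

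**Theorem 4.** Use the histogram basis $\Upsilon_i=\sqrt K\,1_{((i-1)/K,\,i/K]}$. There are absolute constants $c,c'>0$ such that the following holds. Let $M\ge2$, $1\le s\le p/16$ and $\min(s,M)^2K\log(ep/s)\le cT$. Consider the linear models satisfying the model assumptions of Theorem 3 with $L=2$ and $m=1$, in which $(h_{1\ell})_\ell=g_a$ for an s-sparse a. For every estimator $\tilde a$, one of these models has

$$P\Big(|\tilde a-a|_2^2\ge c'\,\frac{s\log(ep/s)}T\Big)\ge\frac17.$$

The same holds for the loss $T^{-1}\|\tilde\lambda-\lambda^1\|_T^2$, with $1/7-4e^{-\sqrt T}$ in place of 1/7.

**Theorem 5.** Fix a stationary network with finite mean intensity and links $(\nu_m+x)_+$, $\nu_m>0$. Suppose the matrix $\int h^+$ has spectral radius below 1. There are $c,C>0$, depending on the network, such that with probability at least $1-Ce^{-cT}$,

$$\|\mu+X(g)\|_T^2\ge cT(\mu^2+\|g\|^2)\quad\text{for all }\mu\in\mathbb R\text{ and all }g\in L^2(0,1]^M.$$

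Moreover, $P(\max_{\ell,\,0\le j\le T}n_j^\ell>y)\le CTe^{-cy}$ for all $y>0$.

This controls both auxiliary events of [HRR] for their own estimator, with inhibition and without their condition (5.4) on the dictionary.

**Scope.** With a nonlinear link, the oracle in (8) is the best linear predictor of $\lambda^m$, as in [HRR]. I do not claim recovery of h in that case. Minimax optimality is proved for fixed δ, in the range common to Theorems 3(a) and 4. Constants are not optimized.

## 3. Proof of Theorem 1

**The noise.** Let $Z_\varphi=\psi_\varphi\bullet(N-\Lambda)$. For $\theta>0$, put $H=\pm\theta\psi_\varphi1\{\theta|\psi_\varphi|<1\}$, coordinatewise. The Doléans exponential $\exp(\log(1+H)\bullet N-H\bullet\Lambda)$ has mean at most 1. Since $\log(1+u)\ge u-u^2/(2(1-|u|))$ for $|u|<1$, the variable

$$e_\varphi^\pm(\theta)=1\{\theta B_\varphi<1\}\exp\Big(\pm\theta Z_\varphi-\frac{\theta^2V_\varphi}{2(1-\theta B_\varphi)}\Big)$$

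also has mean at most 1. As $2\sum_{k\in\mathbb Z}(|k|+2)^{-2}<3$, so does

$$E_\varphi=\sum_{k,\pm}\frac{e^\pm_\varphi(\theta_k)}{3(|k|+2)^2}.$$

Such exponentials and their mixtures appear in [FGL, HRMS]. By construction, $E_\varphi\le e^x$ implies $|Z_\varphi|\le d_\varphi(x)$.

By Markov's inequality, with probability at least $1-\delta$, we have $E_0\le2/\delta$ and $\sum_{\varphi\in\Phi}E_\varphi\le2p/\delta$. Work on this event. Rank the $E_\varphi$ in decreasing order, as in the e-BH procedure [WR]. The one of rank j is at most $2p/(j\delta)=e^{x_j}$. By (3), the corresponding feature satisfies $|Z_\varphi-\bar\psi_\varphi Z_0|\le w_j+r_\varphi$.

For $X=\psi(\mu',b)$, write

$$X\bullet(N-\Lambda)=\frac{\langle X,\psi_0\rangle_T}{\|\psi_0\|_T^2}Z_0+\sum_\varphi b_\varphi(Z_\varphi-\bar\psi_\varphi Z_0).$$

With $\Delta_0=d_0(x_p)/\|\psi_0\|_T$, the rearrangement inequality gives

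$$|X\bullet(N-\Lambda)|\le\Delta_0\|X\|_T+\mathrm{pen}(b).\tag{9}$$

In particular, (4) is bounded below. It is quadratic on each of finitely many polyhedra, so it attains its minimum.

**The penalty.** As in [BLT], we claim that

$$\mathrm{pen}(a)-\mathrm{pen}(a+b)\le2W(a)|b|_2-\mathrm{pen}(b).\tag{10}$$

For the r-part, this follows from the triangle and Cauchy–Schwarz inequalities.

For the w-part, let $s=|S|$ and $W_s=(\sum_{j\le s}w_j^2)^{1/2}$. Give S the ranks $1,\dots,s$ in the order of |a|, and give $S^c$ the remaining ranks in the order of |b|. The sorted sum is the maximum over all rankings, so

$$\sum_jw_j|a+b|_{(j)}\ge\sum_jw_j|a|_{(j)}-W_s|b|_2+\sum_{j>s}w_j|b|_{(j)}.$$

Together with $\sum_{j\le s}w_j|b|_{(j)}\le W_s|b|_2$, this proves (10).

**Conclusion.** Let $b=\hat a-a$ and $X=\hat\lambda-\psi(\mu,a)$. By first-order optimality, as in [KLT], the value of (4) at $(\mu,a)$ exceeds its minimum by at least $\|X\|_T^2$. Hence, by (9) and (10),

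$$\begin{aligned}\|\hat\lambda-\lambda\|_T^2+\|X\|_T^2&\le A^2+2X\bullet(N-\Lambda)+2\gamma(\mathrm{pen}(a)-\mathrm{pen}(\hat a))\\&\le A^2+2\Delta_0\|X\|_T+4\gamma W|b|_2-2(\gamma-1)\,\mathrm{pen}(b).\end{aligned}$$

We have $(\gamma-1)\,\mathrm{pen}(b)\ge(\gamma-1)w_*|b|_1\ge4\gamma\tau W|b|_1$. Using (5), we obtain

$$\|\hat\lambda-\lambda\|_T^2+(\|X\|_T-\Delta)^2+4\gamma W\tau|b|_1\le A^2+\Delta^2.$$

This gives the first bound. It also gives $\|X\|_T\le A+2\Delta$ and $\tau|b|_1\le(A^2+\Delta^2)/(4\gamma W)$. Inserting these in (5) gives the second bound. ∎

## 4. Tools for Hawkes processes

From now on, c and C denote positive constants that depend only on L and D, unless stated otherwise.

### 4.1 The response to one point

Start the process at time 0 from a finite configuration on $(-1,0]$. Realize it by Poisson embedding [BM]:

$$N^m(dt)=\Pi^m(dt\times(0,\lambda_t^m]),$$

where the $\Pi^m$ are independent unit Poisson measures. The total intensity grows at most linearly in the number of points, so counts on bounded intervals have all moments.

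Let $N'$ and $\lambda'$ be obtained by inserting a point of type ℓ at time u and using the same Π afterwards. After u, the points lying in exactly one of $N^m$ and $N'^m$ have intensity $|\lambda'^m-\lambda^m|$. So the vector $y(v)=E[\,|\lambda'_v-\lambda_v|\mid\mathcal F_{u-}]$ satisfies

$$y(v)\le|h_{\cdot\ell}|(v-u)+\int_u^v|h|(v-v')\,y(v')\,dv'.$$

Let $\Psi=\sum_{n\ge1}|h|^{*n}$, so that $\int_0^\infty e^{-\beta t}\Psi(t)\,dt=R_\beta-I$. Iterating gives

$$E\big[|\lambda_v'^m-\lambda_v^m|\ \big|\ \mathcal F_{u-}\big]\le\Psi_{m\ell}(v-u).\tag{11}$$

In the linear case, $\lambda'\ge\lambda$ and equality holds.

The Clark–Ocone formula [LP, Theorem 1.1] states that a square-integrable Poisson functional equals its mean plus the compensated integral of the predictable projection of its add-one difference. Adding the point $(u,z)$ to $\Pi^\ell$ produces $N'$ if $z\le\lambda_u^\ell$, and changes nothing otherwise. So, for a square-integrable functional Ξ of N,

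$$E[\Xi\mid\mathcal F_t]-E\Xi=\sum_\ell\int_0^tJ_\ell(u)\,(dN_u^\ell-\lambda_u^\ell du),\qquad J_\ell(u)=E[\Xi(N')-\Xi(N)\mid\mathcal F_{u-}].\tag{12}$$

This extends coordinatewise to Hilbert-valued Ξ.

**Lemma 6.** Assume (A). Let Ξ be the restriction of X(g) to (0,2], viewed in $L^2(0,2]$. There are deterministic $\rho_\ell\ge q_\ell\ge0$ such that $\|J_\ell(u)\|\le\rho_\ell$ for $u\le2$, and $\|J_\ell(u)\|\ge q_\ell$ for $u\le1$. They satisfy

$$\|g\|\le|\rho|_2\le Le^{2L}\|g\|,\qquad|q|_2\ge\frac{e^{-L}}{1+L}\|g\|.$$

*Proof.* The function $J_\ell(u)$ vanishes for $t\le u$. For $t>u$,

$$J_\ell(u)(t)=g_\ell(t-u)+\sum_m\int_u^tg_m(t-v)\,E[\lambda'^m_v-\lambda^m_v\mid\mathcal F_{u-}]\,dv.$$

By (11), the sum is bounded in modulus by $f_\ell(t-u)$, where $f_\ell=\sum_m|g_m|*\Psi_{m\ell}$.

Write $\|f\|_\beta=\|e^{-\beta t}f(t)\|_{L^2(0,\infty)}$. Young's inequality gives

$$\|f_\ell\|_\beta\le\sum_m(R_\beta-I)_{m\ell}\|g_m\|_\beta.$$

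So we may take $\rho_\ell=e^{2\beta}\sum_m(R_\beta)_{m\ell}\|g_m\|_2$.

If $\|\Gamma_\beta\|_{\rm op}\le1/3$, take $q_\ell=(\|g_\ell\|_\beta-\|f_\ell\|_\beta)_+$. Since $\|R_\beta-I\|_{\rm op}\le1/2$, we get $|q|_2\ge e^{-L}\|g\|/2$.

In the linear case, $J_\ell(u)(t)=\tilde g_\ell(t-u)$, where $\tilde g_\ell=g_\ell+\sum_mg_m*\Psi_{m\ell}$. Take $q_\ell=\|\tilde g_\ell1_{(0,1]}\|_\beta$. We have the identity $g_\ell=\tilde g_\ell-\sum_m\tilde g_m*h_{m\ell}$. Restricting it to (0,1] gives

$$e^{-L}\|g\|\le(1+\|\Gamma_\beta\|_{\rm op})|q|_2\le(1+L)|q|_2.\qquad∎$$

We also need a bound on the mean counts. The vector $y=\int_0^2e^{-\beta t}E\lambda_t\,dt$ satisfies $y\le2L\mathbf 1+e^\beta\Gamma_\beta n_0+\Gamma_\beta y$. Solving, and shifting time, gives

$$E[N^\ell((j-1,j+1])\mid\mathcal F_{j-1}]\le e^{3L}\big(R_\beta(2L\mathbf 1+n_{j-1})\big)_\ell.\tag{13}$$

### 4.2 A small-ball inequality

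**Lemma 7.** Let $(Y_t)_{t\le2}$ be a square-integrable Hilbert-valued martingale with $Y_0=0$ and jumps of norm at most 1. Let [Y] be its scalar quadratic variation. For every vector y and every $Q>0$,

$$E\min(\|y+Y_2\|,Q)\ge\frac16E\min([Y]_2,1)-\frac{E\|Y_2\|^2}{4Q}.$$

*Proof.* Let $\sigma=\inf\{t:\|Y_t\|\ge1\}\wedge2$. Then $\|Y_\sigma\|\le2$, so

$$E\min([Y]_2,1)\le E\|Y_\sigma\|^2+P(\|Y_\sigma\|\ge1)\le3E\|Y_\sigma\|\le3E\|Y_2\|.$$

Let $Y'$ be an independent copy of $Y_2$. Use the triangle inequality, the bound $\min(u,Q)\ge u-u^2/(4Q)$, and Jensen's inequality:

$$2E\min(\|y+Y_2\|,Q)\ge E\min(\|Y_2-Y'\|,Q)\ge E\|Y_2\|-\frac{E\|Y_2\|^2}{2Q}.\qquad∎$$

### 4.3 Counts

Dimension-free exponential moments of the following kind are due to Leblanc; see [RRS, §2.1]. We give a direct proof.

**Lemma 8.** Let N be stationary with finite mean intensity. Suppose $\lambda_t^m\le L+\sum_\ell\int\bar h_{m\ell}(t-u)\,dN_u^\ell$, where $\bar h\ge0$ vanishes outside (0,1]. Put $\Gamma=\int\bar h$, and suppose $R=\sum_n\Gamma^n$ has row sums at most L. Then, for every ℓ and every bounded Borel set B,

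$$E\exp\big(N^\ell(B)/(4L^2)\big)\le e^{|B|}.$$

*Proof.* Put $\eta=1/(2L)$ and $f^0_m=\eta^21\{m=\ell\}1_B$. Define

$$(\mathcal Kf)_m(u)=\sum_{m'}\int f_{m'}(t)\,\bar h_{m'm}(t-u)\,dt,\qquad f=\sum_{n\ge0}(1+\eta)^n\mathcal K^nf^0.$$

The matrix $\sum_n(1+\eta)^n\Gamma^n=R\sum_n\eta^n(R-I)^n$ has row sums at most 2L. Hence $f\le\eta$ and $\sum_m\int f_m\le\eta|B|$.

It follows that $e^f-1\le(1+\eta)f$. Also $(1+\eta)\mathcal Kf=f-f^0$. Therefore

$$\sum_m\int_{-n}^\infty(e^{f_m}-1)\lambda^m\,dt\le|B|+\sum_m\int_{[-n-1,\infty)}(f_m-f_m^0)\,dN^m.$$

The exponential supermartingale started at time $-n$ now gives, for large n,

$$E\exp\Big(\eta^2N^\ell(B)-\sum_m\int_{[-n-1,-n]}f_m\,dN^m\Big)\le e^{|B|}.$$

The subtracted term tends to 0 in $L^1$ by stationarity. Fatou's lemma concludes. ∎

Under (A) and (S), the lemma applies with $\bar h=|h|$. By Jensen's inequality, it also applies to any fixed convex combination $n_j=\sum_\ell\pi_\ell n_j^\ell$.

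Put $b_r=\log(e^3(T+1)/r)$, and take a union bound over all subsets of $\{0,\dots,T\}$. Except on an event of probability at most $\sum_{r\ge1}e^{-r-y}\le e^{-y}$, the r largest counts sum to at most $4L^2(rb_r+y)$ for every r. In particular, the r-th largest is at most $4L^2(b_r+y/r)$. On this event,

$$\max_jn_j\le C(\log T+y),\qquad\sum_jn_j^3\le C(T+y^3).\tag{14}$$

Let $r_0$ be the largest r with $rb_r\le y$, or 0 if there is none. The $r_0$ largest counts sum to at most $8L^2y$. For $r>r_0$, the r-th largest is at most $8L^2b_r$. So, for a single neuron, on the same event,

$$\text{after deleting at most }8L^2y\text{ points,}\quad\sum_jn_j^2\le CT.\tag{15}$$

## 5. Proof of Theorem 2

We use the small-ball method [Me], in block-martingale form [Si]. Uniformity in a comes from Maurey's sampling argument, as in [Ol].

Since $\|g_a\|\le|a|_1$, inequality (7) is trivial if $\omega>\varepsilon_0T$ and $C\ge1/\varepsilon_0$. So assume $\omega\le\varepsilon_0T$, for a small constant $\varepsilon_0$. Then $T\ge\varepsilon_0^{-2}$, and condition (ii) implies

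$$\sum_{j=0}^Tn_j^\ell\le3DT,\qquad n_0^\ell\le2D\omega.\tag{16}$$

For $2\le j\le T-1$, define the seminorms

$$|X|_j=\Big\|X-\int_{j-2}^{j-1}X_t\,dt\Big\|_{L^2(j-1,j+1]},\qquad\mathcal S(X)=\sum_{j=2}^{T-1}|X|_j.$$

They vanish on constants, and $|X|_j\le\sqrt3\,\|X\|_{L^2(j-2,j+1]}$. Thus $\sum_j|X|_j^2\le9\|X\|_T^2$. A translate of $\Upsilon_i$ overlaps at most four of the windows $(j-2,j+1]$. By Cauchy–Schwarz,

$$\mathcal S(X)\le3\sqrt T\,\|\mu+X\|_T\ \text{ for all }\mu,\qquad\mathcal S(\Upsilon_i(\cdot-u))\le6.\tag{17}$$

**Step 1: one direction.** We show that, for each fixed g,

$$P\big(\Omega_D,\ \mathcal S(X(g))<\kappa_1T\|g\|\big)\le2e^{-c_1T}.\tag{18}$$

Scale g so that $|\rho|_2=1$ in Lemma 6. Then $\|g\|\le1$ and $q_*\le|q|_2^2\le1$, for a constant $q_*>0$. Put

$$H_j=\sum_\ell q_\ell^21\{n_j^\ell\ge1\},\qquad v_j=\sum_\ell\rho_\ell^2\,E[N^\ell((j-1,j+1])\mid\mathcal F_{j-1}].$$

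Condition on $\mathcal F_{j-1}$, and apply (12) to X(g) on $(j-1,j+1]$. By Lemma 6, the resulting martingale has jumps of norm at most 1, quadratic variation at least $H_j$, and second moment at most $v_j$. The average subtracted in $|X(g)|_j$ is $\mathcal F_{j-1}$-measurable, and $H_j\le1$. So Lemma 7 shows that

$$\xi_j=\min(|X(g)|_j,Q)-H_j/6\quad\text{satisfies}\quad E[\xi_j\mid\mathcal F_{j-1}]\ge-\frac{v_j}{4Q}.$$

Let $\zeta=q_*/D$. On $\Omega_D$, condition (i) gives $\sum_jH_j\ge\zeta T$, while (13) and (16) give $\sum_jv_j\le C_1T$. Choose $Q=6C_1/\zeta$.

Each $\xi_j$ lies in $[-1,Q]$ and is $\mathcal F_{j+1}$-measurable. Apply the Azuma–Hoeffding inequality to even and odd j separately. With probability at least $1-2e^{-c_1T}$,

$$\sum_j\big(\xi_j-E[\xi_j\mid\mathcal F_{j-1}]\big)\ge-\zeta T/24.$$

On the intersection of this event with $\Omega_D$,

$$\mathcal S(X(g))\ge\zeta T\Big(\frac16-\frac1{24}-\frac1{24}\Big)=\frac{\zeta T}{12}.$$

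This proves (18) with $\kappa_1=\zeta/12$.

**Step 2: a finite set of directions.** Let $k=\lfloor\eta T/\log(e+p/T)\rfloor$, where $\eta<1$ is a small constant. If $\varepsilon_0^2\le\eta$, then $k\ge1$ and $T/\sqrt k\le\omega\sqrt{2/\eta}$.

There are at most $\binom{2p+k}k$ vectors $z\in\mathbb Z^p$ with $|z|_1\le k$. For η small enough,

$$\log\binom{2p+k}k\le k\log(1+p/T)+k\log\frac{2eT}k\le\eta T\Big(1+\log\frac{2e}\eta\Big)\le\frac{c_1T}2.$$

Discard an event of probability at most $2e^{-c_1T/2}\le2e^{-\sqrt T}$. Then $\Omega_D$ implies $\mathcal S(X(g_z))\ge\kappa_1T\|g_z\|$ for all these z. Fix such an outcome in $\Omega_D$.

**Step 3: all directions.** Let $a\ne0$. Draw $\varphi_1,\dots,\varphi_k$ independently, with probabilities $|a_\varphi|/|a|_1$. With $\mathbf e_\varphi$ the coordinate vectors, put

$$\tilde a=\frac{|a|_1}k\sum_{r=1}^k\mathrm{sign}(a_{\varphi_r})\,\mathbf e_{\varphi_r}.$$

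Write $\tilde E$ for expectation over this sampling only. Since $\tilde E\tilde a=a$, Step 2 and Jensen's inequality give

$$\tilde E\,\mathcal S(X(g_{\tilde a}))\ge\kappa_1T\|g_a\|.$$

Split $X=X'+X''$, where $X''$ uses the points deleted in (ii) and $X'$ uses the others. Each feature built from the retained points has squared norm at most $\sum_j(n^\ell_{j-1}+n^\ell_j)^2\le4DT$. Independence of the draws and (17) give

$$\tilde E\,\mathcal S(X'(g_{\tilde a-a}))\le3\sqrt T\,\frac{|a|_1}{\sqrt k}\sqrt{4DT}\le C\omega|a|_1.$$

For the deleted points, (17) gives

$$\mathcal S(X''(g_{\tilde a-a}))\le6D\omega|\tilde a-a|_1\le12D\omega|a|_1.$$

By the triangle inequality, $\mathcal S(X(g_a))\ge\kappa_1T\|g_a\|-C\omega|a|_1$. With (17), this proves part (a).

**Step 4: the event $\Omega_D$ under (S).** We have $\log M\le\log T+\omega^2/T\le2\omega$. Apply (15) with $y=3\omega$. For some $D\ge2L$ depending only on L, condition (ii) holds for all neurons with probability at least $1-e^{-\omega}$. Call this event $\Omega'$.

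Fix ℓ, and let $\Xi=\sum_{j=2}^{T-1}1\{n_j^\ell\ge1\}$. Then $E\Xi\ge(T-2)/L$. Changing one point of $N^\ell$ changes Ξ by at most 1.

Couple two initial configurations, with count vectors $n_0$ and $n_0'$, using the same Π. The argument for (11) bounds the expected number of discrepancies in neuron ℓ by $(R_0(n_0+n_0'))_\ell$. Now average over a stationary second configuration. The mean rates are bounded by $R_0L\mathbf 1\le L^2\mathbf 1$. So, on $\Omega'$ and for $\varepsilon_0$ small,

$$E[\Xi\mid\mathcal F_0]\ge\frac{T-2}L-L(2D\omega+L^2)\ge\frac{3T}{4L}.$$

Next apply (12) to Ξ, given $\mathcal F_0$. By (11), $|J_m(u)|\le(R_0)_{\ell m}\le L$. On $\Omega'$, (16) gives $\int_0^T\lambda^m_t\,dt\le4DLT$ for every m. The predictable variation is then at most $4DL^3T$.

Bernstein's inequality [HRR, (3.3)] applies to a martingale with integrand bounded by B. It bounds by $e^{-y}$ the probability that the martingale exceeds $\sqrt{2vy}+By/3$ while its predictable variation is at most v. Therefore

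$$P(\Omega',\ \Xi<T/(2L))\le e^{-cT}.$$

A union bound over ℓ gives at most $e^{2\omega-cT}\le e^{-\omega}$. Thus $P(\Omega_D^c)\le2e^{-\sqrt T}$, and (b) follows from (a). ∎

## 6. Proofs of Theorem 3 and the Corollary

**Size of the weights.** Fix $\varphi=(\ell,i)$ and $y\ge\log T$ with $U^2y^3\le CT$. Note that $U\ge1$. We claim that, with probability at least $1-4e^{-y}$,

$$B_\varphi\le\bar B:=CUy,\qquad V_\varphi\le CT,\qquad V_0\le CT,\qquad|\bar\psi_\varphi|\le C.\tag{19}$$

Apply (14) to $n^\ell$, to $n^m$, and to the convex combination $\bar n$ with weights proportional to $\|h_{m\ell'}\|_\infty$ (arbitrary weights if all vanish). On $(j-1,j]$,

$$|\psi_\varphi|\le U(n^\ell_{j-1}+n_j^\ell),\qquad\int_{j-1}^j\psi_\varphi^2\,dt\le(n_{j-1}^\ell+n_j^\ell)^2.$$

With Hölder's inequality, this gives the bounds on $B_\varphi$, $V_0$ and $\bar\psi_\varphi$. It also bounds $V_\varphi$ when $U\le L$.

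Otherwise $\sum_{\ell'}\|h_{m\ell'}\|_\infty\le L$, so $\lambda^m\le L(1+\bar n_{j-1}+\bar n_j)$ on $(j-1,j]$. Hölder's inequality then gives $\psi_\varphi^2\bullet\Lambda\le CT$. Put $H=\min(\psi_\varphi^2/\bar B^2,1)$. Since $e^H-1\le2H$, the exponential supermartingale gives $H\bullet N\le2H\bullet\Lambda+y$ with probability at least $1-e^{-y}$. Hence $V_\varphi\le CT+\bar B^2y\le CT$, which proves (19).

On the event (19), take $\theta=c\sqrt{x'/T}$ in (2). This gives

$$d_0(x')\le C\sqrt{Tx'},\qquad\bar d_\varphi(x')\le C\sqrt{Tx'}\qquad\text{whenever }x'\ge x_p\text{ and }U^2y^2x'\le CT.\tag{20}$$

In case (a), take $y=\log(4pT/\delta)$ and a union bound over all features. In case (b), take $y=\log(4T/\delta)$ and a union bound over the $s\le T$ features of S. With probability at least $1-\delta$, (20) then holds for these features at every $x'=x_j$.

**Conclusion.** Since $s\le\min(p,T)$, we have $\omega^2\le2T\log(ep/s)$. With (6) and (20), this gives $W(a)\le W:=C\sqrt{Tsx}$ in both cases.

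By Theorem 2(b), condition (5) holds with constant $\kappa^2T$ and $\tau=C\omega/T$. Since $w_*\ge\omega$, the requirement $8\tau W\le w_*$ holds when $sx\le cT$. Finally, $\Delta\le C\sqrt{sx}$. Theorem 1 now gives (8). ∎

**Proof of the Corollary.** Let $x=\log(ep/\delta)$, $n=\lceil(T/x)^{1/(2\alpha+1)}\rceil$ and $s=s_0n$. Then $n\le T$ and $T\epsilon_T\le sx\le2T\epsilon_T$.

Let a consist of the first n coefficients of each nonzero kernel. Put $g=(h_{m\ell})_\ell-g_a$, so that $\|g\|^2\le\epsilon_T$. Take $\mu=\nu_m+EX_0(g)$.

By [Ha], the spectral density of N is $(2\pi)^{-1}(I-\hat h)^{-1}\mathrm{diag}(E\lambda_0)(I-\hat h^*)^{-1}$. Entrywise, $|(I-\hat h)^{-1}|\le R_0$. Hence

$$EA^2=T\,\mathrm{Var}\,X_0(g)\le L^4T\|g\|^2\le L^4sx.$$

So $A^2\le L^4sx/\delta$ with probability at least $1-\delta$. Apply the second bound in (8), and add the truncation error $\|g\|$. ∎

## 7. Proof of Theorem 4

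Use only the $(M-1)K\ge p/2$ coordinates with $\ell\ge2$. The sparse Varshamov–Gilbert lemma [RH, Chapter 4] gives a set $\mathcal Z$ of binary vectors with exactly s ones and pairwise Hamming distance at least s/2, such that

$$\log|\mathcal Z|\ge\frac s8\log\Big(1+\frac p{4s}\Big).$$

Put $a=\zeta z$ for $z\in\mathcal Z$, where $\zeta^2=c_2\log(ep/s)/T$. Take all $\nu_m=1$, $(h_{1\ell})_\ell=g_a$, and all other kernels zero. Then $\sum_\ell\|h_{1\ell}\|_\infty\le\min(s,M)\zeta\sqrt K\le1$ and $R_0=I+\Gamma_0$. So the assumptions hold with $L=2$ and $\beta=0$.

Reveal the Poisson processes $N^\ell$, $\ell\ge2$, on the whole line. This can only increase Kullback–Leibler divergences. Given them, $N^1$ is Poisson with intensity $1+X(g_a)\ge1$. Also $EX_0(g_{a-a'})=0$, because a and a′ have equal coordinate sums. Therefore, for $c_2$ small,

$$\mathrm{KL}(P_a,P_{a'})\le(T+1)\,EX_0(g_{a-a'})^2=(T+1)|a-a'|_2^2\le4Ts\zeta^2\le\tfrac12\log|\mathcal Z|.$$

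Under this bound, Birgé's lemma [Ma, Corollary 2.18] says that every test errs with probability at least $1/(2e+1)>1/7$ under one of the hypotheses. Since $|a-a'|_2^2\ge s\zeta^2/2$, the minimum-distance test gives the first claim.

For the second claim, note that $s\le\min(s,M)K$, so $s\log(ep/s)\le cT$. The differences $a-a'$ are 2s-sparse. On the event (7), for c small, the observable candidate intensities therefore satisfy

$$\|X(g_a)-X(g_{a'})\|_T^2\ge\kappa^2T|a-a'|_2^2/4.$$

Apply the minimum-distance test for $\|\cdot\|_T$. ∎

## 8. Proof of Theorem 5

We use isolated points, a device used for $L^1$ distances in [DRR]. Constants here depend on the network, and we may assume T is large.

Lemma 8 applies with $\bar h=h^+$ and some L. It gives the tail bound on the counts. It also shows that, with probability at least $1-Me^{-T}$, there are at most CT points in $(-1,T]$. In that case, for a suitable $C'$, at least half of the indices $0\le i<\lfloor T/4\rfloor$ satisfy $\sum_\ell n_{4i}^\ell\le C'$.

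Let $B_{i\ell}$ be the event that $(4i,4i+4]$ contains exactly one point, and that this point has type ℓ and lies in $(4i+2,4i+3]$. Suppose $\sum_\ell n_{4i}^\ell\le C'$. Along such a path the total intensity is bounded by a constant, and the intensity at the point equals $\nu_\ell$. Hence $P(B_{i\ell}\mid\mathcal F_{4i})\ge c$.

By the Azuma–Hoeffding inequality, with probability at least $1-Ce^{-cT}$, for every ℓ at least $c'T$ of the events $B_{i\ell}$ occur.

On $B_{i\ell}$, let u be the time of the point. Then $\mu+X(g)$ equals μ on $(4i+1,4i+2]$, and equals $\mu+g_\ell(\cdot-u)$ on $(u,u+1]$. So, for every μ and g, this block contributes at least

$$\mu^2+\|\mu+g_\ell\|_2^2\ge\tfrac13(\mu^2+\|g_\ell\|_2^2)$$

to $\|\mu+X(g)\|_T^2$. For fixed i, the events $B_{i\ell}$ are disjoint. Summing over i and ℓ completes the proof. ∎

## References

[BBGM] E. Bacry, M. Bompaire, S. Gaïffas, J.-F. Muzy. Sparse and low-rank multivariate Hawkes processes. *JMLR* 21 (2020).

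[BLM] J. Baars, R. Laeven, M. Mandjes. Graphon Hawkes processes: sparse estimation and network recovery. arXiv:2610.16677.

[BLT] P. Bellec, G. Lecué, A. Tsybakov. Slope meets Lasso: improved oracle bounds and optimality. *Ann. Statist.* 46 (2018).

[BM] P. Brémaud, L. Massoulié. Stability of nonlinear Hawkes processes. *Ann. Probab.* 24 (1996).

[Bo] M. Bogdan, E. van den Berg, C. Sabatti, W. Su, E. Candès. SLOPE: adaptive variable selection via convex optimization. *Ann. Appl. Stat.* 9 (2015).

[CZG] B. Cai, J. Zhang, Y. Guan. Latent network structure learning from high-dimensional multivariate point processes. *JASA* 119 (2024).

[DRR] S. Donnet, V. Rivoirard, J. Rousseau. Nonparametric Bayesian estimation for multivariate Hawkes processes. *Ann. Statist.* 48 (2020).

[DS] N. Dexheimer, C. Strauch. On Lasso and Slope drift estimators for Lévy-driven Ornstein–Uhlenbeck processes. arXiv:2205.07813.

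[FGL] X. Fan, I. Grama, Q. Liu. Exponential inequalities for martingales with applications. *Electron. J. Probab.* 20 (2015).

[GG] S. Gaïffas, A. Guilloux. High-dimensional additive hazards models and the Lasso. *Electron. J. Stat.* 6 (2012).

[Ha] A. Hawkes. Spectra of some self-exciting and mutually exciting point processes. *Biometrika* 58 (1971).

[HRMS] S. Howard, A. Ramdas, J. McAuliffe, J. Sekhon. Time-uniform, nonparametric, nonasymptotic confidence sequences. *Ann. Statist.* 49 (2021).

[HRR] N. R. Hansen, P. Reynaud-Bouret, V. Rivoirard. Lasso and probabilistic inequalities for multivariate point processes. *Bernoulli* 21 (2015), 83–143.

[KLT] V. Koltchinskii, K. Lounici, A. Tsybakov. Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. *Ann. Statist.* 39 (2011).

[Li] J. Linkerhägner, M. Bortolasi, L. Baldassari, M. de Hoop, I. Dokmanić. On minimal observation time for recovering latent Hawkes networks. arXiv:2605.08400.

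[LP] G. Last, M. Penrose. Martingale representation for Poisson processes with applications to minimal variance hedging. *Stochastic Process. Appl.* 121 (2011); arXiv:1001.3972.

[Ma] P. Massart. *Concentration Inequalities and Model Selection.* Springer, 2007.

[Me] S. Mendelson. Learning without concentration. *J. ACM* 62 (2015).

[Ol] R. Oliveira. The lower tail of random quadratic forms with applications to ordinary least squares. *Probab. Theory Related Fields* 166 (2016).

[OR] G. Ost, P. Reynaud-Bouret. Sparse space-time models: concentration inequalities and Lasso. arXiv:1807.07615.

[RH] P. Rigollet, J.-C. Hütter. High-dimensional statistics. arXiv:2310.19244.

[RRS] J. Rousseau, V. Rivoirard, D. Sulem. Estimation in linear high dimensional Hawkes processes: a Bayesian approach. arXiv:2510.24182.

[Si] M. Simchowitz, H. Mania, S. Tu, M. Jordan, B. Recht. Learning without mixing. *COLT* (2018).

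[WR] R. Wang, A. Ramdas. False discovery rate control with e-values. *JRSS B* 84 (2022).
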